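\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rH}{\widetilde{H}}

\title{A sharp extension of a theorem of Hartshorne to all degrees}
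\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $i$ we determine, in terms of the codepth, the least depth that forces the $i$-th homology of the simplicial complex of minimal primes to vanish, for equicharacteristic complete local rings with separably closed residue field. For arbitrary noetherian local rings of codepth $c\geq 3$ and depth $t\geq 2c+3$, we show that the homotopy types of this complex are exactly those of the $\lceil t/c\rceil$-connected finite complexes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hartshorne \cite[Proposition~2.1]{Har}, a noetherian local ring of depth at least $2$ has connected punctured spectrum. Katzman, Lyubeznik and Zhang \cite{KLZ} found a counterpart in depth $3$ and asked what happens in higher depth. This paper gives a sharp answer. The statements involve the following complex, which comes from \cite{Lyu}.

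\begin{definition}
Let $(R,\fm,k)$ be a noetherian local ring with minimal primes $\fp_v$, $v\in V$. The faces of the simplicial complex $\Delta(R)$ are the subsets $J\subseteq V$ for which $\sum_{v\in J}\fp_v$ is not $\fm$-primary. The \emph{codepth} of $R$ is $\dim_k\fm/\fm^2-\depth R$.
\end{definition}

The main theorem of \cite{KLZ} states that $\rH_0(\Delta(R);k)=\rH_1(\Delta(R);k)=0$ when $R$ is complete of characteristic $p$, $k$ is separably closed and $\depth R\geq 3$. In higher degrees the required depth depends on the codepth $c$. Put
\[
\tau(i,c)=\begin{cases}\max\{i+2,\ (i-1)c+2\}&\text{if } 0\leq i\leq 3,\\ \max\{i+2,\ (i-1)c+1\}&\text{if } i\geq 4.\end{cases}
\]
This is strictly increasing in $i$. For $c\leq 1$ it equals $i+2$, and for $c\geq 2$ its values are
\[2,\quad 3,\quad c+2,\quad 2c+2,\quad 3c+1,\quad 4c+1,\quad 5c+1,\ \dots\]
The first two terms are the bounds of \cite{Har} and \cite{KLZ}. Our main result supplies the others.

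\begin{theorem}\label{thm:main}
Let $(R,\fm,k)$ be a complete noetherian local ring of codepth $c$ that contains a field, of any characteristic, and let $k$ be separably closed. If $\depth R\geq\tau(i,c)$, then
\[\rH_0(\Delta(R);k)=\rH_1(\Delta(R);k)=\dots=\rH_i(\Delta(R);k)=0.\]
\end{theorem}

The bound is optimal in every positive degree and codepth. In particular the change in the formula at $i=4$ is genuine.

\begin{theorem}\label{thm:sharp}
Let $k$ be an algebraically closed field, let $i,c\geq 1$ and let $2\leq t<\tau(i,c)$. There is a reduced complete intersection $R=k[[x_1,\dots,x_{t+c}]]/I$ of depth $t$ and codepth $c$ with $\rH_i(\Delta(R);k)\neq 0$.
\end{theorem}

Thus for $i\geq 2$ no lower bound on the depth alone forces $\rH_i$ to vanish, unlike for the Stanley--Reisner rings treated in \cite[Section~3]{KLZ}. Both theorems also hold for standard graded $k$-algebras. Indeed, completing at the irrelevant ideal preserves $\Delta$, depth and codepth, and our examples are defined by homogeneous equations.

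For $i\geq 2$, apart from four boundary cases, we can drop all assumptions on completeness, characteristic and residue field, and strengthen the conclusion as well.

\begin{theorem}\label{thm:connected}
Let $R$ be any noetherian local ring, of depth $t$ and codepth $c$. Let $i\geq 2$ and $t\geq\tau(i,c)$, and assume that $(i,c,t)$ is none of
\[(2,c,c+2),\qquad (3,c,2c+2),\qquad (4,2,7),\qquad (5,2,9).\]
Then $\Delta(R)$ is $i$-connected.
\end{theorem}

The next theorem is a converse.

\begin{theorem}\label{thm:realize}
Let $k$ be an algebraically closed field, $c\geq 1$ and $t\geq 2$. Every $\lceil t/c\rceil$-connected finite CW complex is homotopy equivalent to $\Delta(R)$ for a reduced complete intersection $R=k[[x_1,\dots,x_{t+c}]]/I$ of depth $t$ and codepth $c$.
\end{theorem}

Taking $i=\lceil t/c\rceil$ in Theorem \ref{thm:connected}, we obtain a classification.

\begin{corollary}
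Let $c\geq 2$ and $t\geq c+3$, with $t\neq 2c+1,\,2c+2$ and $(c,t)\neq(2,7),\,(2,9)$. A finite CW complex is homotopy equivalent to $\Delta(R)$ for some noetherian local ring $R$ of depth $t$ and codepth $c$ if and only if it is $\lceil t/c\rceil$-connected.
\end{corollary}

In degree $1$, Dao and Takagi \cite[Proposition~3.6]{DT} extended the theorem of \cite{KLZ} to completions of rings essentially of finite type over a field. Benedetti, Di Marca and Varbaro \cite[Theorem~2.4]{BDV} proved a converse over $\mathbb{C}$, without prescribing the codepth. The bound on cohomological dimension that underlies \cite{KLZ} was established in mixed characteristic by Ma \cite{Ma} and by Dai and Yang \cite{DY}.

For higher degrees, the closest results we know concern local cohomology in an $n$-dimensional regular local ring containing a field. Lyubeznik \cite[Theorem~1.1]{Lyu} expresses one local cohomology module through the homology of $\Delta$ in a single degree, roughly $n/c-1$, when the minimal primes have height at most $c$. Dao and Takagi \cite[Theorem~3.8]{DT} bound the cohomological dimension of an ideal of height $c$ with $(S_3)$ quotient by $n-2-\lfloor (n-3)/c\rfloor$, in the essentially finite type case. Numerically, their bound corresponds to the range $t\geq(i-1)c+3$.

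Some boundary questions remain open. We have not decided whether the four exceptions in Theorem \ref{thm:connected} are necessary. For rings that contain no field, we prove the vanishing of $\rH_i(\Delta(R);k)$ neither in those four cases nor, in general, for $i=1$.

\section{Proof of Theorem \ref{thm:connected}}\label{sec:connected}

This section contains the technical statement, Theorem \ref{thm:technical}, on which both vanishing theorems rest. Let $R$ be a noetherian local ring. Write $\widehat R=S/I$ with $(S,\fn)$ a complete regular local ring of dimension $n$, and fix an integer $c\geq\pdim_S\widehat R$. By the Cohen structure theorem and the Auslander--Buchsbaum formula, one may take $c$ to be the codepth and $n=\depth R+c$. Let $I_v\subseteq S$ be the preimage of $\fp_v\widehat R$.

\begin{definition}
For a prime $\fq$ of $S$ put $F_\fq=\{v\in V\mid I_v\subseteq\fq\}$. Let $\Delta_w$ be the simplicial complex whose faces are the subsets of the sets $F_\fq$ with $\hgt\fq\leq w$.
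\end{definition}

Thus $\Delta(R)=\Delta_{n-1}$. The $\Delta_w$ are a version of the higher nerves of \cite{Nerves}.

\begin{lemma}\label{lem:basic}
Let $\fq$ be a prime of $S$.
\begin{enumerate}
\item Any $m$ elements of $F_\fq$ lie in $F_{\fq'}$ for a prime $\fq'\subseteq\fq$ of height at most $mc$.
\item The union of a face of $\Delta_w$ and a face of $\Delta_{w'}$ is a face of $\Delta_{w+w'}$.
\item Any two elements of $F_\fq$ are joined by an edge path of $\Delta_{c+1}$ with all its vertices in $F_\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\fq\supseteq I$ the Auslander--Buchsbaum formula gives $\depth (S/I)_\fq\geq\hgt\fq-c$. By flatness of completion the minimal primes of $I_v$ are minimal over $I$, so they have height at most $c$. Now (1) and (2) follow from Serre's theorem \cite[Chapter~V, Theorem~3]{Ser}: for primes $\fq_1,\fq_2$ of a regular local ring, every minimal prime of $\fq_1+\fq_2$ has height at most $\hgt\fq_1+\hgt\fq_2$.

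We prove (3) by induction on $\hgt\fq$. We may assume that $F_\fq\neq\emptyset$ and $\hgt\fq\geq c+2$. Then the punctured spectrum of $(S/I)_\fq$ is connected by Hartshorne's theorem. It is covered by the closed sets defined by the $I_v$, $v\in F_\fq$, and these are nonempty by (1). So any two elements of $F_\fq$ are joined by a sequence in which each consecutive pair lies in some $F_{\fq'}$ with $\fq'\subsetneq\fq$. The induction hypothesis applies to these pairs.
\end{proof}

We will multiply simplicial chains while keeping track of the index $w$. Products are used in a similar spirit in work on subadditivity of syzygies of monomial ideals \cite{HS,ABHMW}.

Fix a commutative coefficient ring $A$. Let $C=\bigoplus_jC^j$ be the exterior algebra of the free $A$-module with basis $V$, and let $\partial$ be the antiderivation with $\partial v=1$ for $v\in V$. The faces of $\Delta_w$, including the empty face, span a subcomplex $C_w$, whose homology at $C_w^{i+1}$ is $\rH_i(\Delta_w;A)$. Lemma \ref{lem:basic} gives
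\[C^j\subseteq C_{jc}\qquad\text{and}\qquad C_w\cdot C_{w'}\subseteq C_{w+w'}.\]
Let $C(\fq)$ be the subalgebra generated by $F_\fq$, so that $C(\fn)=C$. Every cycle $z\in C(\fq)$ of positive degree is a boundary in $C(\fq)$, since $z=\partial(vz)$ for $v\in F_\fq$. Finally, let $D$ be the module of cycles in $C^1$. For any $v_0\in V$ it has the basis $\{v-v_0\mid v\neq v_0\}$. So $\bigwedge^iD$ embeds in $C^i$, and we have
\begin{equation}\label{eq:boundary}
\partial(v_0v_1\cdots v_i)=(v_1-v_0)\cdots(v_i-v_0).
\end{equation}

\begin{lemma}\label{lem:fill}
Let $\fq$ be a prime of $S$.
\begin{enumerate}
\item Every $h\in D\cap C(\fq)$ equals $\partial\gamma$ for some $\gamma\in C^2_{c+1}\cap C(\fq)$.
\item Every cycle $x\in C^2\cap C(\fq)$ equals $\zeta+\partial\theta$ for some cycle $\zeta\in C^2_{c+1}\cap C(\fq)$ and some $\theta\in C^3_{2c}\cap C(\fq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
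Part (1) follows from Lemma \ref{lem:basic}(3). For (2), let $v,v'\in F_\fq$, and choose $\fq'\subseteq\fq$ of height at most $2c$ with $v,v'\in F_{\fq'}$. By (1) there is $\gamma\in C^2_{c+1}\cap C(\fq')$ such that $vv'-\gamma$ is a cycle. This cycle is a boundary in $C(\fq')\subseteq C_{2c}\cap C(\fq)$. Summing over the terms of $x$ gives the decomposition, and $\zeta=x-\partial\theta$ is a cycle.
\end{proof}

Call a map $\mu\colon D^i\to C_w^{i+1}/\partial C_w^{i+2}$ \emph{local} if it has the following property. Whenever $\hgt\fq\leq w$ and $h_1,\dots,h_i\in D\cap C(\fq)$, the class $\mu(h_1,\dots,h_i)$ is represented by a chain in $C(\fq)$ with boundary $h_1\cdots h_i$. Any two such chains differ by a boundary in $C(\fq)$, so each of them then represents $\mu(h_1,\dots,h_i)$.

\begin{lemma}\label{lem:criterion}
Let $i\geq 2$ and $w\geq ic$. If there is a local multilinear map $\mu\colon D^i\to C_w^{i+1}/\partial C_w^{i+2}$, then $\rH_i(\Delta_w;A)=0$.
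\end{lemma}

\begin{proof}
We first show that $\mu$ is alternating. Fix $v,v'\in V$. Put $v'-v$ in two of the arguments, and put elements of the form $v''-v$, with $v''\in V$ varying, in the others. At most $i$ vertices occur, so they lie in some $F_\fq$ with $\hgt\fq\leq ic\leq w$. The product of the arguments is $0$, so the value of $\mu$ is $0$ by locality. The elements $v''-v$ span $D$, so the value is still $0$ when the other $i-2$ arguments are arbitrary.

Now fix those $i-2$ arguments. The resulting bilinear map $\beta$ satisfies $\beta(h,h)=0$ when $h$ is a basis element $v-v_0$ or a difference of two basis elements. Hence $\beta$ is alternating.

So $\mu$ induces a linear map on $\bigwedge^iD$. By \eqref{eq:boundary} and locality, $\mu(\partial\sigma)$ is the class of $\sigma$ for every oriented $i$-dimensional face $\sigma$ of $\Delta_w$. Therefore the class of a cycle $z\in C_w^{i+1}$ is $\mu(\partial z)=0$.
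\end{proof}

\begin{theorem}\label{thm:technical}
With the notation above, $\rH_2(\Delta_{2c+2};A)=0$. Moreover, let $u\geq 2c+1$ be any integer with $\rH_2(\Delta_u;A)=0$. Then $\rH_i(\Delta_w;A)=0$ in each of the following cases:
\begin{enumerate}
\item $i\geq 2$ and $w\geq u+(i-2)c$;
\item $i\geq 4$ and $w\geq\max\{ic,\ u+(i-3)c+1\}$;
\item $i\geq 6$, $c\geq 2$ and $w\geq ic$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we construct a map $\mu$ as in Lemma \ref{lem:criterion}. Square brackets denote classes modulo $\partial C_w$.

We treat the first assertion (where $i=2$ and $w=2c+2$) together with (1). Choose $\gamma\in C^2_{c+1}$ with $\partial\gamma=h_1$ and set
\[\mu(h_1,\dots,h_i)=[\gamma h_2\cdots h_i].\]
This chain lies in $C_{ic+1}\subseteq C_w$. Two choices of $\gamma$ differ by a cycle $\zeta\in C^2_{c+1}$. For the first assertion, choose $\gamma'\in C^2_{c+1}$ with $\partial\gamma'=h_2$; then $\zeta h_2=\partial(\zeta\gamma')\in\partial C_{2c+2}$. For (1), the cycle $\zeta h_2\in C^3_{2c+1}$ equals $\partial\xi$ for some $\xi\in C_u$, so $\zeta h_2\cdots h_i=\partial(\xi h_3\cdots h_i)\in\partial C_w$. In both cases $\mu$ is independent of $\gamma$, and hence multilinear. It is local by Lemma \ref{lem:fill}(1).

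For (2), put $w_0=\max\{4c,u+c+1\}$. Then $w_0\geq 3c+2$ and $w\geq w_0+(i-4)c$. Fix $v\in V$. Given cycles $x,y\in C^2$, write $x=\zeta_x+\partial\theta_x$ and $y=\zeta_y+\partial\theta_y$ as in Lemma \ref{lem:fill}(2), and set
\[\langle x,y\rangle=(\theta_x+v\zeta_x)\zeta_y+x\theta_y\in C^5_{w_0}.\]
The chain $\theta_x+v\zeta_x\in C^3_{2c+1}$ has boundary $x$, so $\partial\langle x,y\rangle=xy$. Changing the decomposition of $x$ changes $\theta_x+v\zeta_x$ by a cycle in $C^3_{2c+1}$, which equals $\partial\xi$ for some $\xi\in C_u$. It therefore changes $\langle x,y\rangle$ by $\partial(\xi\zeta_y)\in\partial C_{w_0}$. Furthermore,
\[\langle x,y\rangle-\langle y,x\rangle=(x-\zeta_x)\theta_y-\theta_x(y-\zeta_y)=\partial(\theta_x\theta_y)\in\partial C_{4c}.\]
So modulo $\partial C_{w_0}$ the pairing is independent of both decompositions, and hence bilinear. The map
\[\mu(h_1,\dots,h_i)=[\langle h_1h_2,h_3h_4\rangle\, h_5\cdots h_i]\]
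is thus well defined and multilinear. It is local, since by Lemma \ref{lem:fill} we may compute it with $\zeta_y,\theta_y\in C(\fq)$ and with $\gamma h_2$ in place of $\theta_x+v\zeta_x$, where $\gamma\in C^2_{c+1}\cap C(\fq)$ and $\partial\gamma=h_1$. This replacement is again a change by a cycle in $C^3_{2c+1}$.

For (3), write $h_1h_2=\zeta+\partial\theta$ and $h_3=\partial\gamma$ as in Lemma \ref{lem:fill}. The chain $\theta h_3+\zeta\gamma$ has boundary $h_1h_2h_3$, and it lies in $C_{3c}$ because $c\geq 2$. It can be taken in $C(\fq)$ if $h_1,h_2,h_3\in C(\fq)$. Set $\mu(h_1,\dots,h_i)=[\omega h_4\cdots h_i]$ for any $\omega\in C^4_{3c}$ with $\partial\omega=h_1h_2h_3$. Two choices of $\omega$ differ by a cycle $\xi\in C^4_{3c}$. Choosing $\omega'\in C^4_{3c}$ with $\partial\omega'=h_4h_5h_6$, we get $\xi h_4\cdots h_i=\partial(\xi\omega'h_7\cdots h_i)\in\partial C_{ic}$. So $\mu$ is well defined, multilinear and local.
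\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
We have $\Delta(R)=\Delta_w$ with $w=t+c-1\geq 2c+1$. By Lemma \ref{lem:basic}(3), $\Delta_w$ is connected, and each of its edges is homotopic relative to its endpoints to a path in $\Delta_{c+1}$. By Lemma \ref{lem:basic}(2), adding a fixed vertex to any face of $\Delta_{c+1}$ gives a face of $\Delta_w$. So the inclusion $\Delta_{c+1}\to\Delta_w$ is null-homotopic, and $\Delta_w$ is simply connected.

Apply Theorem \ref{thm:technical} with $A=\mathbb{Z}$ and $u=2c+2$. Part (1) gives $\rH_i(\Delta_w;\mathbb{Z})=0$ if $t\geq(i-1)c+3$. This covers the case $c\leq 1$ and the case $i\leq 3$. Part (2) applies if $i\geq 4$ and $t\geq\max\{(i-1)c+1,(i-2)c+4\}$. Only the case $c=2$, $t=2i-1$ is left. There $i\geq 6$ by assumption, and part (3) applies.

For $2\leq j<i$ we have $t>\tau(j,c)$, so the same argument gives $\rH_j(\Delta_w;\mathbb{Z})=0$. The Hurewicz theorem completes the proof.
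\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The point of this section is that, for $A=k$ and $c\geq 2$, one can take $u=2c+1$ in Theorem \ref{thm:technical}. Throughout, $k$ is separably closed, $S=k[[x_1,\dots,x_n]]$, $R=S/I$ and $\pdim_SR\leq c$. The $I_v$ are now prime, and the complexes $\Delta_w$ are determined by the heights of the ideals $I_J=\sum_{v\in J}I_v$.

\begin{lemma}\label{lem:reduction}
There are a power series ring $S'$ over an algebraically closed field of characteristic $p>0$ and an ideal $I'\subset S'$ with $\pdim_{S'}S'/I'\leq c$ that give the same complexes $\Delta_w$. If $k$ has positive characteristic, then $p=\operatorname{char}k$.
\end{lemma}

\begin{proof}
The map $k\to S$ is regular, so by Popescu's theorem \cite{Pop} $S$ is a filtered colimit of smooth $k$-algebras. We can therefore find a smooth $k$-algebra $T$, a map $T\to S$ whose image contains $x_1,\dots,x_n$, and ideals $K,K_v\subset T$ that extend to $I,I_v$ and satisfy $V(K)=\bigcup_vV(K_v)$. Put $K_J=\sum_{v\in J}K_v$. We can also arrange that the minimal resolutions of $S/I$ and of all $S/I_J$ come from finite free complexes over $T$, of the same lengths, with zeroth homology $T/K$ and $T/K_J$.

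Let $P\in\Spec T$ be the rational point under $\fn$, and let $\widehat T$ be the completion at $P$. The map $\widehat T\to S$ is a surjection of regular local rings, so its kernel is generated by a regular sequence $\mathbf y$. Our complexes are acyclic modulo $\mathbf y$. By Nakayama's lemma they are acyclic over $\widehat T$, and $\mathbf y$ is regular on their zeroth homology. In particular $\widehat T/K_v\widehat T$ is a domain, because its quotient by a regular sequence is one. Hence:
\begin{enumerate}
\item $T/K$ has projective dimension at most $c$ at $P$;
\item $V(K_J)$ has codimension $\hgt I_J$ at $P$;
\item $V(K_v)$ is the image of a finite morphism from a normal scheme with exactly one point over $P$ (take the normalization).
\end{enumerate}
These properties persist over the algebraic closure of $k$; for (3) we use that this extension is purely inseparable.

If $\operatorname{char}k=0$, spread out all the data, including the morphisms in (3), over a finitely generated $\mathbb{Z}$-subalgebra of $k$, and pass to the geometric fiber over a general closed point. The three properties persist by generic flatness and the constructibility of fiber dimension and of geometric normality \cite[\S 9.9]{EGA}.

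Now let $S'$ be the completion at $P$ and let $I'=KS'$. By (3) and analytic normality, the radicals of the ideals $K_vS'$ are prime. By (2) they are pairwise incomparable, so they are the minimal primes of $I'$. Again by (2), they define the same complexes $\Delta_w$.
\end{proof}

We will use Grothendieck's connectedness theorem in the following form.

\begin{theorem}[{\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}}]\label{thm:grothendieck}
Let $B$ be a complete noetherian local domain of dimension $d$, and let $f_1,\dots,f_n$ lie in its maximal ideal. Then $\Spec B/(f_1,\dots,f_n)$ remains connected after the removal of any closed subset of dimension less than $d-n-1$.
\end{theorem}

\begin{proposition}\label{prop:low}
We have $\rH_1(\Delta_w;k)=0$ for $w\geq c+2$, and $\rH_2(\Delta_w;k)=0$ for $w\geq\max\{c+3,2c+1\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduction} and the universal coefficient theorem, we may assume that $k$ is algebraically closed of characteristic $p$, and it suffices to treat cohomology with coefficients in $\FF_p$. We may also assume that $\Delta_w$ is not a simplex. Then $\fa=\bigcap_{J\notin\Delta_w}I_J$ is a proper ideal of height at least $w+1$. Put
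\[X=\Spec R\setminus V(\fa),\qquad X_J=\Spec(S/I_J)\setminus V(\fa).\]
Thus $X_J\neq\emptyset$ exactly when $J\in\Delta_w$.

The grade of $\fa$ on $R$ is at least $w+1-c$. Hence $H^0(X,\cO_X)=R$, and $H^b(X,\cO_X)=0$ for $1\leq b\leq w-c-1$. The map $f\mapsto f^p-f$ is surjective on $R$, so the Artin--Schreier sequence gives
\begin{equation}\label{eq:etale}
H^b_{\mathrm{et}}(X,\FF_p)=0\qquad\text{for }1\leq b\leq w-c-1.
\end{equation}
Consider the Mayer--Vietoris spectral sequence of the closed cover $\{X_v\}_{v\in V}$,
\[E_1^{a,b}=\bigoplus_{|J|=a+1}H^b_{\mathrm{et}}(X_J,\FF_p)\Rightarrow H^{a+b}_{\mathrm{et}}(X,\FF_p).\]
Constant functions embed the cochain complex of $\Delta_w$ in $E_1^{\bullet,0}$. The embedding is bijective in degree $0$ because each $X_v$ is irreducible. So we have injections $H^1(\Delta_w;\FF_p)\to E_2^{1,0}\to H^1_{\mathrm{et}}(X,\FF_p)$, and \eqref{eq:etale} gives the first assertion.

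Now let $w\geq 2c+1$. We claim that if $Y\to X_v$ and $Y'\to X_{v'}$ are finite surjections from integral schemes, with $v=v'$ allowed, then $Y\times_SY'$ is connected. By Zariski's main theorem, $Y$ and $Y'$ are the complements of $V(\fa)$ in the spectra of finite extension domains $B$ of $S/I_v$ and $B'$ of $S/I_{v'}$. These are complete local rings with residue field $k$. As $k$ is algebraically closed, $B\widehat\otimes_kB'$ is a domain \cite[Corollaire 7.5.7]{EGA}. It has dimension at least $2(n-c)$, and $B\otimes_SB'$ is its quotient by the $n$ elements $x_j\otimes 1-1\otimes x_j$. The locus $V(\fa)$ in $\Spec(B\otimes_SB')$ has dimension at most $n-w-1<n-2c-1$. The claim follows from Theorem \ref{thm:grothendieck}.

In particular every $X_{\{v,v'\}}$ is connected. So the embedding of complexes is bijective in degree $1$ as well, and $H^2(\Delta_w;\FF_p)$ injects into $E_2^{2,0}$.

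Next we show that $E_1^{0,1}=0$, by an argument of Fulton and Hansen \cite{FH}. Let $Y$ be a reduced irreducible component of an \'etale $\FF_p$-torsor over $X_v$. The map $Y\to X_v$ is finite, surjective and unramified, so the diagonal is open and closed in the connected scheme $Y\times_SY=Y\times_{X_v}Y$. Hence $Y\to X_v$ is a finite surjective monomorphism. Since $X_v$ is reduced it is an isomorphism, and the torsor is trivial.

Therefore $E_2^{2,0}$ injects into $H^2_{\mathrm{et}}(X,\FF_p)$, which vanishes for $w\geq c+3$ by \eqref{eq:etale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=\depth R$ and take $n=t+c$, so that $\Delta(R)=\Delta_{t+c-1}$. Since $\tau$ increases with $i$, it is enough to treat $\rH_i$. The case $i=0$ is Hartshorne's theorem, and the case $i=1$ follows from Proposition \ref{prop:low}.

Let $i\geq 2$. If $c\leq 1$, Theorem \ref{thm:connected} applies. If $c\geq 2$, then $\rH_2(\Delta_{2c+1};k)=0$ by Proposition \ref{prop:low}, so we may use Theorem \ref{thm:technical} with $A=k$ and $u=2c+1$. Part (1) gives the vanishing for $t\geq(i-1)c+2$, and part (2) gives it for $i\geq 4$ and $t\geq(i-1)c+1$.
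\end{proof}

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:realize}}

Let $k$ be algebraically closed, let $c\geq 1$ and $t\geq 2$, and put $N=t+c-1$. We will construct reduced complete intersections $Y\subset\PP^N$ of $c$ forms of degree at least $2$. The completed homogeneous coordinate ring $R$ of such a $Y$ has depth $t$ and codepth $c$. The complex $\Delta(R)$ is the nerve of the irreducible components of $Y$, which we denote by $\Delta(Y)$.

Closed subsets carry the reduced structure. We use Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} in this form: if a linear system defines an immersion of a smooth irreducible variety of dimension at least $2$, then its general member is smooth and irreducible. The first lemma is a variant of the general links of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lem:link}
Let $W\subset\PP^N$ be closed of pure codimension $c$. Let $\cP$ be a finite set of closed points such that $W$ is a local complete intersection at each point of $\cP\cap W$. Let $\cQ$ be a closed set of codimension greater than $c$ that is disjoint from $\cP$. Then there is an irreducible variety $Z\not\subseteq W$ of codimension $c$, containing $\cQ$ and disjoint from $\cP$, such that $W\cup Z$ is a complete intersection of $c$ forms of degree at least $2$.
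\end{lemma}

\begin{proof}
Let $\mathcal J=\mathcal I_W\mathcal I_{\cQ}$, and let $Y$ be the scheme cut out by $c$ general sections of $\mathcal J(d)$, where $d\gg 0$. These sections generate $\mathcal J$ at the points of $\cP$ and at the generic points of $W$, so $Y=W$ near those points. By Bertini's theorem $Y\setminus(W\cup\cQ)$ is smooth and irreducible of codimension $c$. Let $Z$ be its closure. Then $Y$ is a generically reduced complete intersection. So it is reduced and equals $W\cup Z$, and $Z$ misses $\cP$. At a closed point $Q\in\cQ$ the ideal of $Y$ lies in $\fm_Q\mathcal I_{W,Q}\neq\mathcal I_{W,Q}$, so $Q\in Z$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\fo$ be a proper ideal of $k[[z_1,\dots,z_N]]$. For $1\leq j\leq s$ let $\fy_j$ be generated by independent linear forms $x_{j1},\dots,x_{jc}$, and assume that $\fo\subseteq\fy_j+\fy_l$ for $j\neq l$. Let $\fy_j'=(x_{j1}+h_{j1},\dots,x_{jc}+h_{jc})$ with $h_{ja}\in\fo^{s+1}$. Then there is an automorphism $\phi$ with $\phi(\fo)=\fo$ and $\phi(\fy_j)=\fy_j'$ for all $j$.
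\end{lemma}

\begin{proof}
By Nakayama's lemma $\fy_j'+\fy_l'=\fy_j+\fy_l\supseteq\fo$ for $j\neq l$. Hence $\fo^{s+1}\subseteq\fy_j'+\fa_j$, where $\fa_j=\fo^2\prod_{l\neq j}\fy_l'$. Since $x_{j1},\dots,x_{jc}$ are independent, there is a vector $e_j$ with entries in $\fa_j$ such that $x_{ja}(e_j)\equiv h_{ja}$ modulo $\fy_j'$ for all $a$. Let $\phi$ be the automorphism $z\mapsto z+\sum_je_j$. Then $\phi(\fy_j)\subseteq\fy_j'$, and equality holds because both ideals are prime of height $c$. Also $\phi(\fo)\subseteq\fo$, and equality holds by the ascending chain condition.
\end{proof}

\begin{lemma}\label{lem:model}
Let $m\geq 1$. Every $m$-connected finite CW complex is homotopy equivalent to a finite simplicial complex $L$ such that:
\begin{enumerate}
\item some contractible subcomplex $L'$ contains the $m$-skeleton of $L$;
\item the facets of $L$ are the sets $G\cup\{o_G\}$, where $G$ runs through a family of nonempty sets with union $V_0$, and the $o_G$ are distinct vertices outside $V_0$.
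\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) survives the addition of a simplex of dimension greater than $m$ whose boundary is already present. It also survives an elementary expansion: if the smaller of the two new faces has dimension at most $m$, add both to $L'$, and otherwise leave $L'$ unchanged. Coning off each facet with its own new vertex is a sequence of elementary expansions, and it achieves (2). So it is enough to achieve (1).

By \cite[Proposition 4C.1]{Hat} we may assume that the CW complex is built from a point by attaching cells of dimension greater than $m$. Suppose that $L$ satisfies (1) and that a $q$-cell, $q>m$, is to be attached. Represent the attaching map by a simplicial map $f\colon\Sigma\to L$, where $\Sigma$ is an iterated barycentric subdivision of the boundary of the $q$-simplex.

Adjoin to $L$ the simplices $\sigma\sqcup f(\sigma)$, $\sigma\in\Sigma$, and their faces. For each nonempty $\sigma$ fix a vertex $a_\sigma\in f(\sigma)$, and pair each new face $\sigma\sqcup\rho$ having $a_\sigma\notin\rho$ with $\sigma\sqcup(\rho\cup\{a_\sigma\})$. Adding these pairs in order of $|\sigma|$, and then of $|\rho|$, is a sequence of elementary expansions. In the resulting complex the inclusion of $\Sigma$ is homotopic to $f$.

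It remains to adjoin a cone on $\Sigma$. The complex $\Sigma$ is the boundary of a polytope, so it is shellable. Add the cones on its facets in shelling order. Each step is either a sequence of elementary expansions or the addition of a single $q$-simplex, so (1) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $m=\lceil t/c\rceil$, so that $(m+1)c>N$. Take $L$, $L'$ and $V_0$ as in Lemma \ref{lem:model}, and put $s=|V_0|$. Choose distinct points of $\PP^N$: one point $P_G$ for each $G$, and one point $Q_J$ for each nonempty face $J\in L'$. Let $\cP$ be the set of the $P_G$, and let $\cM$ be the set of all the chosen points. We will construct irreducible varieties $X_v$ of codimension $c$, indexed by the vertices of $L$, such that:
\begin{enumerate}
\item[(a)] $P_G\in X_v$ if and only if $v\in G\cup\{o_G\}$, and $Q_J\in X_v$ if and only if $v\in J$;
\item[(b)] the intersection of any $m+1$ of the $X_j$, $j\in V_0$, is contained in $\cM$;
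\item[(c)] $W=\bigcup_vX_v$ is a local complete intersection at the points of $\cP$.
\end{enumerate}

For each $G$, each $j\in G$ and $1\leq a\leq c$, choose a general linear form $x_{Gja}$ vanishing at $P_G$. Put $Y_{Gj}=V(x_{Gj1},\dots,x_{Gjc})$; this linear space meets $\cM$ only in $P_G$. Lemma \ref{lem:link} gives an irreducible $X_{o_G}$ such that $X_{o_G}\cup\bigcup_{j\in G}Y_{Gj}$ is a complete intersection. We require $X_{o_G}$ to contain $P_G$, the spaces $Y_{Gj}\cap Y_{Gl}$ for $j\neq l$, and the points $Q_J$ with $o_G\in J$. We require it to miss the other points of $\cM$. Let $O=\bigcup_GX_{o_G}$.

For $j\in V_0$ let $\cQ_j=\{Q_J\mid j\in J\}$, and let $X_j$ be defined by the $c$ forms
\[g_{ja}=u_{ja}\prod_{G\ni j}x_{Gja}+h_{ja},\qquad 1\leq a\leq c.\]
Here $u_{ja}\in I(\cQ_j)$ and $h_{ja}\in I(O)^{s+1}I(\cQ_j)$ are general forms of large degrees that make $g_{ja}$ homogeneous. Then (a) holds. On $\Omega=\PP^N\setminus(O\cup\cM)$, the form $g_{ja}$ is a general member of a linear system that defines an immersion. So $X_j\cap\Omega$ is smooth and irreducible of codimension $c$. Moreover $X_j$ contains no $X_{o_G}$, since it misses $Q_{\{o_G\}}$. Hence the $g_{ja}$ define an integral complete intersection. The $X_v$ are distinct by (a).

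Since $(m+1)c>N$, no $m+1$ of the $X_j$ meet in $\Omega$. A common point in $O\setminus\cM$ would be a zero of $(m+1)c$ of the forms $x_{Gja}$ and $u_{ja}$. This is impossible, as these forms are general members of linear systems with no base points outside $\cM$. So (b) holds.

At $P_G$ the ideal of $O$ is the ideal $\fo$ of $X_{o_G}$. For $j\in G$, the function $g_{ja}$ is, up to a unit, congruent to $x_{Gja}$ modulo $\fo^{s+1}$. By Lemma \ref{lem:perturb}, the completion of $W$ at $P_G$ is isomorphic to that of $X_{o_G}\cup\bigcup_{j\in G}Y_{Gj}$. This proves (c).

Let $\Gamma$ be the nerve of the $X_v$; it contains $L$ by (a). Write $X_J=\bigcap_{v\in J}X_v$, and let $\Gamma'$ be the subcomplex of faces $J$ with $X_J\not\subseteq\cP$. We claim that $\Gamma\setminus\Gamma'=L\setminus L'$. If $\emptyset\neq X_J\subseteq\cP$, then (a) shows that $J\in L$ and $J\notin L'$. Conversely, a face $J\in L\setminus L'$ has at least $m+2$ vertices, and at most one of them is outside $V_0$. So $X_J\subseteq\cM$ by (b), and then $X_J\subseteq\cP$ by (a).

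Choose a point of $X_J\setminus\cP$ for each $J\in\Gamma'$, and apply Lemma \ref{lem:link} to $W$, $\cP$ and the set $\cQ$ of these points. The complex $\Delta(W\cup Z)$ is the union of $\Gamma$ with a cone on $\Gamma'$. It is therefore homotopy equivalent to $\Gamma/\Gamma'=L/L'\simeq L$.
\end{proof}

Theorem \ref{thm:realize} yields nonzero $\rH_i$ when $N<ic$. For $i=2,3$ we must also reach $N=ic$.

\begin{proposition}\label{prop:boundary}
Let $i,c\geq 2$ and $N=ic$. Let $X_1,\dots,X_i\subset\PP^N$ be irreducible of codimension $c$, and suppose that their intersection is the disjoint union of nonempty finite sets $\cP$ and $\cQ$. Assume that the $X_j$ are smooth and meet transversally at the points of $\cP$. Assume also that for $j\neq l$ no irreducible component of $X_j\cap X_l$ meets both $\cP$ and $\cQ$. Then there is a reduced complete intersection $Y$ of $c$ forms of degree at least $2$ with $\rH_i(\Delta(Y);k)\neq 0$.
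\end{proposition}

\begin{proof}
Consider the array $\Lambda=\{1,\dots,i\}\times\{1,\dots,c\}$, with rows $\rho_j=\{j\}\times\{1,\dots,c\}$. Let $\mathcal K$ be the family of subsets of $\Lambda$ that meet every column and are not rows. It is closed under taking supersets. For $\sigma\in\mathcal K$ we will construct a closed set $T_\sigma$ that misses $\cQ$ and all of whose components meet $\cP$, so that the following holds.
\begin{enumerate}
\item[($*$)] For each $P\in\cP$ there is a regular system of parameters $(z_\lambda)_{\lambda\in\Lambda}$ of $\widehat\cO_{\PP^N,P}$ in which each $X_j$ has ideal $(z_{\rho_j})$ and each $T_\sigma$ has ideal $(z_\sigma)$.
\end{enumerate}
Here $(z_\sigma)$ denotes the ideal $(z_\lambda\mid\lambda\in\sigma)$. We add the $T_\sigma$ one at a time, in order of decreasing $|\sigma|$, and maintain ($*$) for those already constructed. Transversality lets us start with $T_\Lambda=\cP$.

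Let $\sigma\neq\Lambda$ be the next set, and let $\rho$ be the union of the rows contained in $\sigma$. The set $T'=\bigcup_{\lambda\notin\sigma}T_{\sigma\cup\{\lambda\}}$ misses $\cQ$. Its ideal at $P\in\cP$ is $(z_\sigma)+(\pi)$, where $\pi=\prod_{\lambda\notin\sigma}z_\lambda$. Intersect the $X_j$ having $\rho_j\subseteq\sigma$ with $|\sigma\setminus\rho|$ general hypersurfaces of large degree containing $T'$. At each $P\in\cP$ the intersection has an ideal of the form
\[(z_\rho)+(z_\lambda+a_\lambda\pi\mid\lambda\in\sigma\setminus\rho).\]
Let $T_\sigma$ be the union of the components of this intersection that meet $\cP$. If $\sigma\neq\rho$, then $T_\sigma$ misses $\cQ$ because the hypersurfaces do. If $\sigma=\rho$, then $\sigma$ contains two rows, and $T_\sigma$ misses $\cQ$ by the hypothesis on the components of $X_j\cap X_l$.

Replace $z_\lambda$ by $z_\lambda+a_\lambda\pi$ for $\lambda\in\sigma\setminus\rho$. This does not change the ideal $(z_{\sigma'})$ if $\sigma'\subseteq\rho$. Nor does it if $\sigma'\not\subseteq\sigma$, for then one of the unchanged generators divides $\pi$. These two cases include $\Lambda$, all rows, and all sets treated earlier. So ($*$) is maintained.

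Let $W$ be the union of the $X_j$ and of the $T_\sigma$ with $|\sigma|=c$. It has pure codimension $c$. Its ideal at $P\in\cP$ is generated by the $c$ products $\prod_jz_{(j,a)}$, $1\leq a\leq c$, so it is a local complete intersection there. Fix $P\in\cP$ and $\sigma\in\mathcal K$ with $|\sigma|=c$, and let $M$ be the component of $T_\sigma$ through $P$. As $\sigma$ contains no row, $M\cap\bigcap_{l\neq j}X_l$ has positive dimension for every $j$. Choose a point $Q_j\notin\cP$ on it. Lemma \ref{lem:link} gives a complete intersection $Y=W\cup Z$, where $Z$ contains $\cQ$ and all the $Q_j$ but misses $\cP$.

Any $i+1$ of the components $X_1,\dots,X_i,M,Z$ have a common point. So the boundary of the simplex on these $i+2$ vertices is an $i$-cycle of $\Delta(Y)$. This cycle involves the face $\{X_1,\dots,X_i,Z\}$. That face is a facet, since its members intersect in $\cQ$, which meets no other component. Hence the cycle is not a boundary.
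\end{proof}

\begin{example}\label{ex:boundary}
For $i=2$ the hypotheses of Proposition \ref{prop:boundary} are satisfied by a linear space $\PP^c\subset\PP^{2c}$ and a general $c$-dimensional quadric, which meet transversally in two points.

For $i=3$, consider the quadrics
\[q_1=x_0x_1-x_2x_3,\qquad q_2=x_0x_2-x_1x_3,\qquad q_3=x_0x_3-x_1x_2\]
in $\PP^3$. Their common zeros form two sets. One is the set $\cP$ of the four coordinate points, where they meet transversally. The other is the set $\cQ$ of the points $(1:a:b:ab)$ with $a^2=b^2=1$. Since $q_1+q_2=(x_0-x_3)(x_1+x_2)$, the locus $V(q_1,q_2)$ is the union of the lines
\[V(x_0,x_3),\quad V(x_1,x_2),\quad V(x_0-x_3,x_1-x_2),\quad V(x_0+x_3,x_1+x_2).\]
The first two miss $\cQ$. The last two, which coincide in characteristic $2$, miss $\cP$. The other pairs of quadrics behave in the same way, by symmetry. Now adjoin variables $y_{ja}$ for $1\leq j\leq 3$ and $2\leq a\leq c$. The varieties $X_j=V(q_j,y_{j2},\dots,y_{jc})\subset\PP^{3c}$ satisfy the hypotheses of Proposition \ref{prop:boundary}.
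\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $t\leq i+1$. Let $Y_0\subseteq\PP^N$ be a smooth complete intersection of $c-1$ quadrics; it has dimension $t$. Choose distinct points $P_1,\dots,P_{i+2}\in Y_0$, and let $f_j$ be a general form of large degree vanishing at the $P_l$ with $l\neq j$. The divisors $Y_0\cap V(f_j)$ are integral, and any $i+1$ of them meet. All $i+2$ of them have no common point, since $i+2>t$. So for $Y=Y_0\cap V(f_1\cdots f_{i+2})$ the complex $\Delta(Y)$ is an $i$-sphere.

If $t\leq(i-1)c$, then the $i$-sphere is $\lceil t/c\rceil$-connected, and Theorem \ref{thm:realize} applies.

In the remaining cases $i\in\{2,3\}$, $c\geq 2$ and $t=(i-1)c+1$. Then $N=ic$, and we conclude by Proposition \ref{prop:boundary} and Example \ref{ex:boundary}.
\end{proof}

\end{document}
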